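\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\arabic{section}.\arabic{subsection}}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\D}{{\cal D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Large Orders of Gluino-Condensate Prepotential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The CIV-DV prepotential for a superpotential of degree $n+1$ is a series in $n$ gluino condensates. Itoyama and Morozov found its cubic term for any $n$, and a few further orders are known. We determine the term of order $k$ at large $k$, for any $n\geq 2$ and any superpotential with distinct critical points. In almost every direction the series converges exactly up to the first degeneration of the spectral curve, and this degeneration is a single node. The terms are of size $R^{-k}k^{-3}\log^{-2}k$, with amplitudes given by periods of the nodal curves. It follows that they obey no linear recurrence with polynomial coefficients. For $n=2$ we obtain the exact domain of convergence and the amplitude in elementary functions.
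\end{abstract}

\bigskip

The prepotential of refs.\cite{CIV,DV} is the planar free energy of a matrix model with $n$ cuts, expanded in the filling fractions $S_i$. Its cubic term for arbitrary $n$ was calculated by Itoyama and Morozov \cite{IM}, see also \cite{NSW}. They asked for control over the higher terms, and gave an algorithm for any fixed order in \cite{IM2}. Further orders and deformations can be found in \cite{HMPS,MS}. The series as a whole is understood for one cut \cite{BIPZ,GP}, where the terms typically behave as $R^{-k}k^{-7/2}$. For two cuts the discriminant, the slice $S_1=-S_2$ and the collision of real cuts were studied in \cite{KMR,HSV}. We are not aware of a determination of the domain of convergence for $n\geq 2$, or of the large orders of the multi-cut series.

The factor $k^{-3}\log^{-2}k$ is familiar from other problems. It appears in $c=1$ gravity \cite{KM} and in the growth of instanton numbers governed by a conifold point \cite{COGP,AKP}. It was established rigorously for spanning forests on planar maps \cite{BMC}. The local mechanism, inversion of $\mu\log\mu$, is the same here, and we take it from these works. The new part is global. For general $n$ the coefficients have no definite sign, and one has to prove that a node is what stops the convergence. The curve might instead run to infinity in the moduli space, reach a worse singularity, or spiral towards a singular curve while its periods tend elsewhere. We exclude these possibilities with the help of Riemann's bilinear relation.

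\section{The plan of calculation}

Let $n\geq2$ and $W'(x)=P(x)=\prod_{i=1}^n(x-\alpha_i)$, with distinct complex $\alpha_i$. Put $\alpha_{ij}=\alpha_i-\alpha_j$ and $\Delta_i=P'(\alpha_i)$. The spectral curve is
\be
y^2=Q(x)=P(x)^2-4f(x),\qquad
f(x)=\sum_{j=0}^{n-1}f_jx^j=P(x)\sum_{i=1}^n\frac{\tilde S_i}{x-\alpha_i},
\ee
with $y\sim P$ at infinity of the first sheet. For small $f$ there is a cut near each $\alpha_i$. Let $A_i$ encircle it and let $\beta_i$ be one of its ends. The periods are
\be
S_i=-\frac{1}{4\pi i}\oint_{A_i}y\,dx,\qquad
\Pi_i=\lim_{\Lambda\to\infty}\Big(\int_{\beta_i}^{\Lambda}y\,dx-W(\Lambda)+2\sum_jS_j\log\Lambda\Big).
\ee
One has $\sum_iS_i=f_{n-1}$ and $S_i=\tilde S_i+O(\tilde S^2)$, so $f$ is a holomorphic function of small $S$. Up to constant imaginary multiples of the $S_j$, which depend on the branches of logarithms, $\Pi_i=\p F/\p S_i$ with \cite{CIV,IM}
\be
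\begin{split}
F={}&-\sum_iW(\alpha_i)S_i+\frac12\sum_iS_i^2\Big(\log S_i-\frac32\Big)\\
&-\frac12\sum_{i<j}(S_i^2-4S_iS_j+S_j^2)\log\alpha_{ij}+\sum_{k\geq3}F_k(S).
\end{split}
\label{F}
\ee
Here $F_k$ is a homogeneous polynomial of degree $k$, and the series converges for small $S$.\footnote{Our $S_i$ is $\hat S_i/4$ of ref.\cite{IM}, and $F_k=4^{k-2}{\cal F}_k$ as polynomials. For $n=2$, $F_3=\alpha_{12}^{-3}(\frac23S_1^3-5S_1^2S_2+5S_1S_2^2-\frac23S_2^3)$.}

Fix a direction $\sigma\in\mathbb C^n$ with all $\sigma_i\neq0$, and write $f(t)$ for the polynomial $f$ at $S=t\sigma$. Let $\D$ be the set of those $f$ for which $Q$ has a multiple root. Define $R=R(\sigma)$ as the largest radius such that
\be
f(t)\ \text{is holomorphic for}\ |t|<R,\qquad f(t)\notin\D\ \text{for}\ 0<|t|<R .
\label{R}
\ee
For small $f$ only the two ends of one cut can collide, and then the corresponding $S_i$ vanishes. Hence $R>0$. We prove three statements.

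\medskip\noindent{\bf (A) Every direction.} {\it The radius $R$ is finite, and
\be
R^2|\sigma_i\sigma_j|\leq|\Delta_i\Delta_j\alpha_{ij}^4|\quad(i\neq j),\qquad
\sum_{k\geq3}k^4|F_k(\sigma)|^2R^{2k}<\infty .
\label{A}
\ee
The function $f(t)$ is continuous on the closed disc, and the set
$T=\{t:\ |t|=R,\ f(t)\in\D\}$ is not empty. At all other points of the circle the prepotential is regular.}

\medskip\noindent{\bf (B) Almost every direction.} {\it For $\sigma$ outside a set of Lebesgue measure zero, $T$ is finite, and at each $t_0\in T$ the curve has exactly one node. As $k\to\infty$,
\be
\boxed{\ F_k(\sigma)=\frac{1}{k^3\log^2k}\left[\,\sum_{t_0\in T}\big(2\pi\,\nu\cdot S_*\big)^2\,t_0^{-k}
+O\Big(R^{-k}\,\frac{\log\log k}{\log k}\Big)\right]\ }
\label{B}
\ee
where $S_*=t_0\sigma$. The vector $\nu=\nu(t_0)$ is the unique solution of
\be
\sum_i\nu_im_i=1,\qquad
\sum_i\nu_i\oint_{A_i}\frac{(x-x_0)x^j\,dx}{y}=0,\quad j=0,\ldots,n-2 .
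\label{nu}
\ee
The integrals are taken on the nodal curve, $x_0$ is the position of the node, and $m_i$ is the intersection number of $A_i$ with the vanishing cycle. All the amplitudes $\nu\cdot S_*$ are non-zero. Therefore $R$ is the radius of convergence of $\sum_kF_k(\sigma)t^k$. The sequence $F_k(\sigma)$ satisfies no linear recurrence with coefficients polynomial in $k$.}

\medskip\noindent{\bf (C) Two cuts.} {\it Let $n=2$ and
\be
s(\theta)=\frac{3\sin\theta-\sin^3\theta-3\theta\cos\theta}{12\pi\,(2+\cos^2\theta)^{3/2}} .
\label{s}
\ee
For $S_1S_2\neq0$ the double power series $\sum_kF_k(S_1,S_2)$ converges absolutely if and only if
\be
|S_1|\leq|\alpha_{12}|^3s(\theta),\qquad|S_2|\leq|\alpha_{12}|^3s(\pi-\theta)
\label{C1}
\ee
for some $\theta\in(0,\pi)$. For every such $\theta$, at $S_1=\alpha_{12}^3s(\theta)$, $S_2=-\alpha_{12}^3s(\pi-\theta)$,
\be
F_k=\frac{\alpha_{12}^6\sin^2\theta}{36\,(2+\cos^2\theta)}\;\frac{1}{k^3\log^2k}
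\left[1+O\Big(\frac{\log\log k}{\log k}\Big)\right].
\label{C2}
\ee}

The derivation has four steps:

1) A bound on $f(t)$ and its derivatives, obtained by averaging the bilinear relation over circles;

2) A proof that at points of $T$ the condensates are periods of the singular curve;

3) Sard's theorem, which then leaves only nodes, met transversally;

4) Expansion near a node and passage to Taylor coefficients.

Step 1) is done in s.2 and gives (A). Steps 2) and 3) occupy s.3, whose main result is eq.(\ref{limit}). Step 4) is done in s.4 and gives (B). In s.5 we locate the node for $n=2$ and prove (C). Appendix A contains the bilinear relation in the form we need, and Appendix B contains some checks. The letter $C$ denotes positive constants which depend only on $\alpha$ and $\sigma$ (in ss.3--4 also on $t_0$). A dot over a symbol means $d/dt$.

\section{Periods inside the disc}

\subsection{Notation and two known relations}

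When $f$ moves along a path outside $\D$, the cuts and contours are carried along by an isotopy of the $x$-plane. A variation $\delta f$ changes $S_i$ by $\frac1{2\pi i}\oint_{A_i}\delta f\,dx/y$. If all these periods vanish, the differential has no poles and no $A$-periods, so it is zero. Thus the $S_i$ are local coordinates everywhere outside $\D$. For $\xi\in\mathbb C^n$ we put
\be
\p_\xi=\sum_i\xi_i\p_i,\quad \p_i=\frac{\p}{\p S_i},\quad[\xi]=\sum_i\xi_i,\quad
v_\xi=\frac{\p_\xi f\,dx}{y},\quad G_{ij}=-\re\,\p_i\p_jF .
\ee
The differential $v_\xi$ has $A$-periods $2\pi i\xi_i$ and behaves as $[\xi]dx/x$ at infinity.

The first relation is Riemann's bilinear one (see Appendix A):
\be
\lim_{\Lambda\to\infty}\left(\int_{|x|<\Lambda}\frac{|\p_\xi f|^2}{|Q|}\,d^2x-2\pi\big|[\xi]\big|^2\log\Lambda\right)=\pi\,\xi^\dagger G\xi .
\label{bil}
\ee
On vectors with $[\xi]=0$ the form $G$ is therefore positive. It is $2\pi$ times the imaginary part of the period matrix of the compact curve. Suppose that all roots of $Q$ lie in $|x|\leq\rho$. By Parseval's identity, the annulus $\rho<|x|<\Lambda$ contributes at least $2\pi|[\xi]|^2\log(\Lambda/\rho)$ to the integral. So for any $\xi$
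\be
\int_{|x|<\rho}\frac{|\p_\xi f|^2}{|Q|}\,d^2x\leq\pi\,\xi^\dagger G\xi+2\pi\big|[\xi]\big|^2\log\rho .
\label{bil2}
\ee

The second relation is the formula for Whitham-time derivatives, eq.(1.7) of \cite{IM2}. In our normalization it says that $\delta F=-\sum_i\delta W(\alpha_i)\tilde S_i$ at fixed $S$, whenever $\deg\delta W\leq n$. Apply it to a rescaling of all $\alpha_i$, for which $\delta W=(n+1)W-xW'$. Since $F_k$ has degree $-(n+1)(k-2)$ in $\alpha$, we get
\be
(k-2)F_k=\sum_iW(\alpha_i)\,\tilde S_i^{(k)},\qquad k\geq3,
\label{hom}
\ee
where the superscript selects the terms of degree $k$ in $S$.

\subsection{Averages over circles}

The functions $\p_if$ and $\p_i\p_jF-\delta_{ij}\log t$, restricted to $S=t\sigma$, continue along every path in $0<|t|<R$. They are holomorphic near $t=0$, hence in the whole disc. The mean value of $G$ over a circle $|t|=r<R$ is thus given {\it exactly} by the perturbative part of (\ref{F}):
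\be
\langle G_{ii}\rangle_r=\log\Big|\frac{\Delta_i}{r\sigma_i}\Big|,\qquad
\langle G_{ij}\rangle_r=-2\log|\alpha_{ij}|\quad(i\neq j).
\label{mean}
\ee
Since $G_{ii}+G_{jj}-2G_{ij}>0$, this gives the first inequality in (\ref{A}).

For real $\xi$ with $[\xi]=0$, the function $\xi^TG\xi+|\xi|^2\log(|t|/R)$ is harmonic in the disc, and its lower limit at the boundary is non-negative. By the minimum principle it is non-negative inside. As $G$ is real and symmetric, we obtain also for complex $\xi$
\be
\xi^\dagger G\xi\geq|\xi|^2\,\frac{R-|t|}{R},\qquad[\xi]=0 .
\label{low}
\ee

\subsection{The curve stays bounded}

The next argument is modelled on the area theorem for univalent functions. Fix $r\in[R/2,R)$. Let $\rho\geq1$ be the smallest number such that the roots of $Q$ lie in $|x|\leq\rho$ for all $|t|\leq r$. In $|x|<\rho$ we have $|Q|\leq(2\rho)^{2n}$, and the monomials $x^j$ are orthogonal. So (\ref{bil2}) gives
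\be
\sum_{j=0}^{n-1}\rho^{2(j+1-n)}|\p_if_j|^2\leq n\,4^n\,(G_{ii}+2\log\rho).
\ee
Averaging over $|t|=r$ with the help of (\ref{mean}), we find
\be
\big\langle|\p_if_j|^2\big\rangle_r\leq C\rho^{2(n-1-j)}(1+\log\rho).
\label{area}
\ee
Write $f_j(t)=\sum_{k\geq1}f_{j,k}t^k$. Since $\dot f_j=\p_\sigma f_j$, the sum $\sum_kk^2|f_{j,k}|^2r^{2k}$ obeys the same bound. By the Cauchy--Schwarz inequality,
\be
\sum_k|f_{j,k}|r^k\leq C\rho^{n-1-j}(1+\log\rho)^{1/2}.
\label{abs}
\ee
If $\rho>1$, then for some $|t|\leq r$ there is a root $x$ with $|x|=\rho$. At this root
\be
|P(x)|^2=4|f(x)|\leq C\rho^{n-1}(1+\log\rho)^{1/2}.
\ee
The l.h.s. grows as $\rho^{2n}$, so $\rho$ is bounded independently of $r$.

Now let $r\to R$. By (\ref{abs}), the series for $f(t)$ converges absolutely on the closed disc. By (\ref{area}), each $\p_if_j$ has bounded mean squares on circles. The same is then true for $\p_i\tilde S_l=\p_if(\alpha_l)/\Delta_l$. Differentiating (\ref{hom}), we get
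\be
\sum_kk^2|\p_iF_k(\sigma)|^2R^{2k}<\infty .
\label{H2}
\ee
Together with $\p_\sigma F_k(\sigma)=kF_k(\sigma)$, this proves the second inequality in (\ref{A}).

We need one more consequence. One has $\sigma^\dagger G\sigma=-\re\sum_i\bar\sigma_i\frac{d}{dt}\p_iF(t\sigma)$. The non-perturbative part of the last derivative is $\sum_k(k-1)\p_iF_k(\sigma)t^{k-2}$. By (\ref{H2}) and Cauchy--Schwarz,
\be
\sigma^\dagger G\sigma\leq C\,(R-|t|)^{-1/2},\qquad R/2\leq|t|<R .
\label{up}
\ee

Finally, let $|t_0|=R$ and $f(t_0)\notin\D$. For $t$ near $t_0$, $f(t)$ stays in a small ball outside $\D$, where the cuts can be fixed and the $S_i$ are coordinates. Inverting $S(f)=t\sigma$ continues $f(t)$ and the prepotential across $t_0$, with $f(t)\notin\D$. If this happened at every point of the circle, $R$ would not be maximal. So $T\neq\emptyset$, and (A) is proved.

\section{Periods on the boundary circle}

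Let $t_0\in T$, and mark by a star the objects at $t=t_0$. Continuity of $f(t)$ does not imply that $t_0\sigma$ is a set of periods of the singular curve. The colliding roots could braid infinitely often, so that $A_i$ would contain an ever larger multiple of an ever smaller cycle. We show that this leaves no trace in the limit. In this section $t$ tends to $t_0$ along the radius, and $\epsilon=R-|t|$ is small.

\subsection{Distance to the singular curve}

Fix $\Lambda$ such that the roots of $Q$ lie in $|x|<\Lambda/4$ for all $|t|\leq R$. By (\ref{bil2}) and (\ref{up}),
\be
\int_{|x|<\Lambda}\frac{|\dot f|^2}{|Q|}\,d^2x\leq C\epsilon^{-1/2}.
\label{speed}
\ee
Consider
\be
d(x)=\min_\pm|y(x)\pm y_*(x)|\geq\frac{|Q(x)-Q_*(x)|}{|y(x)|+|y_*(x)|}.
\label{d}
\ee
At fixed $x$ we have $|\dot y|=2|\dot f|/|Q|^{1/2}$, and $d(x)$ is at most the integral of this quantity from $t$ to $t_0$. Minkowski's inequality and (\ref{speed}) give
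\be
\int_{|x|<\Lambda}d(x)^2\,d^2x\leq C\Big(\int_0^\epsilon u^{-1/4}du\Big)^2\leq C\epsilon^{3/2}.
\label{dist}
\ee

Let $x_a$ be the distinct roots of $Q_*$ and $q_a\geq1$ their multiplicities. Near $x_a$ there are $q_a$ roots of $Q$. Let $\beta$ be the one farthest from $x_a$, and put $\rho_a=\max(|\beta-x_a|,\epsilon)$. Then
\be
\rho_a^{\,q_a+2}\leq C\epsilon^{3/2}.
\label{cluster}
\ee
This is clear if $\rho_a=\epsilon$. Otherwise $|Q(\beta)-Q_*(\beta)|=|Q_*(\beta)|\geq\rho_a^{q_a}/C$. By the mean value inequality, the integral of $|Q-Q_*|^2$ over the disc $|x-\beta|<\rho_a$ is at least $\rho_a^{2q_a+2}/C$. On this disc $(|y|+|y_*|)^2\leq C\rho_a^{q_a}$. So (\ref{cluster}) follows from (\ref{d}) and (\ref{dist}).

\subsection{The limit of the $A$-periods}

We transplant the differential $y_*dx$ to the smooth curve $y^2=Q$. Put $K=20n$. Outside the discs $|x-x_a|\leq K\rho_a$, the ratio $Q/Q_*$ is a product of $2n$ factors, each within $1/K$ of unity. Hence $|Q/Q_*-1|<1/2$. Over this region $y_*=y\sqrt{Q_*/Q}$, with the principal square root, is single-valued on the smooth curve, and $|y-y_*|=d(x)$.

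Over the annulus $K\rho_a<|x-x_a|<2K\rho_a$ we have $y_*dx=d\phi_a$. Here $\phi_a=\int_{x_a}^xy_*dx$ is taken along the straight segment. It equals $(x-x_a)y_*$ times a holomorphic function of $x$, so it is single-valued on the curve and $|\phi_a|\leq C\rho_a^{1+q_a/2}$. Let $\chi_a$ be a fixed smooth function of $|x-x_a|/\rho_a$, equal to $0$ near the inner circle and to $1$ near the outer one. Define a closed 1-form
\be
\eta_*=\begin{cases}
0&\text{over the discs }|x-x_a|\leq K\rho_a,\\
d(\chi_a\phi_a)&\text{over the annuli},\\
y_*dx&\text{elsewhere},
\end{cases}
\qquad p_i=-\frac1{4\pi i}\oint_{A_i}\eta_* .
\ee
The integral of $\eta_*$ along a cut splits into integrals of $\pm y_*dx$ over arcs joining roots of $Q_*$. Thus $p_i$ belongs to the countable group $\Gamma(f_*)$ generated by such integrals, divided by $2\pi i$. It is also continuous in $\epsilon$, and so it does not depend on $\epsilon$.

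Now consider
\be
\eta=y\,dx-\eta_*+2(t-t_0)v_\sigma,\qquad\oint_{A_i}\eta=4\pi i\,(p_i-t_0\sigma_i).
\label{eta}
\ee
At infinity $y-y_*=-2(t-t_0)[\sigma]/x+O(x^{-2})$, and the last term in $\eta$ cancels this pole. So $\eta$ is a smooth closed form on the {\it compact} curve. Its squared $L^2$-norm $\|\eta\|^2$ is bounded as follows.

-- Over the discs $|x-x_a|\leq2K\rho_a$, the form $y\,dx-\eta_*$ contributes at most $C\rho_a^{q_a+2}\leq C\epsilon^{3/2}$.

-- Over the rest of $|x|<\Lambda$ it contributes at most $C\epsilon^{3/2}$, by (\ref{dist}).

-- Over $|x|<\Lambda$, the term $2(t-t_0)v_\sigma$ contributes at most $C\epsilon^2\epsilon^{-1/2}$, by (\ref{speed}).

-- For $|x|>\Lambda/2$ the form $\eta$ is holomorphic, including at infinity. By Parseval's identity, its norm over $|x|>\Lambda$ is bounded by a constant times its norm over $\Lambda/2<|x|<\Lambda$.

Altogether $\|\eta\|^2\leq C\epsilon^{3/2}$.

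On the other hand, let $X+iY$ be the period matrix of a compact curve. A real harmonic form with periods $(a,b)$ has squared norm $a^TYa+(b-Xa)^TY^{-1}(b-Xa)$. Harmonic forms minimize the norm in their classes. Hence any closed form with $A$-periods $a$ has squared norm at least $a^\dagger Ya$. With $Y=G/2\pi$, eqs.(\ref{low}) and (\ref{eta}) give
\be
\epsilon\,|p-t_0\sigma|^2\leq C\|\eta\|^2\leq C\epsilon^{3/2}.
\ee
The vector $p-t_0\sigma$ does not depend on $\epsilon$, and therefore
\be
t_0\sigma=p\in\Gamma(f_*)^n .
\label{limit}
\ee

\subsection{Generic directions}

Split $\D$ according to the multiplicities $q_a$. Each piece is a constructible algebraic set, hence a finite union of complex manifolds, on which the roots are locally holomorphic. A tangent vector $\delta f=-\delta Q/4$ is divisible by $\prod_a(x-x_a)^{q_a-1}$. So the curves with exactly one node form a smooth hypersurface, with tangent space $\delta f(x_0)=0$. All other pieces have dimension at most $n-2$.

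Cover these manifolds by countably many small charts. On each chart the elements of $\Gamma(f_*)^n$ are the values of countably many holomorphic vector functions $p(f_*)$. Consider the maps
\be
(f_*,z)\mapsto z\,p(f_*)\in\mathbb C^n,\qquad z\in\mathbb C .
\ee
Let ${\cal E}$ be the union of their critical values and of the hyperplanes $l\cdot\sigma=0$ with $l\in\mathbb Z^n\setminus\{0\}$. By Sard's theorem ${\cal E}$ has measure zero.

Let $\sigma\notin{\cal E}$ and $t_0\in T$. By (\ref{limit}), $\sigma$ is a value of one of these maps, so it is a regular value. This implies the first two of the following properties:

(i) the curve $f_*$ has exactly one node;

(ii) $\sigma$ is transversal at $t_0\sigma=p(f_*)$ to the hypersurface swept out by the $A$-periods of the nearby nodal curves;

(iii) the vanishing cycle $\delta$ has a non-zero vector $m$ of intersection numbers with the $A_i$.

To see (iii), suppose $m=0$. Then on the curve with the infinities removed, $\delta$ is homologous to $\sum_il_iA_i$ with an integer vector $l$. Here $l\neq0$, because the period of $\delta$ is non-zero off $\D$. This period is proportional to $t\,l\cdot\sigma$ and tends to zero as $t\to t_0$. So $l\cdot\sigma=0$, which is excluded.

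\section{Final formulas}

In this section we assume only that (i)--(iii) hold at every $t_0\in T$.

\subsection{Periods near a node}

The period $\mu=-\frac1{4\pi i}\oint_\delta y\,dx$ is holomorphic near $f_*$ and has a simple zero on $\D$. Complete it to local coordinates $(\mu,w)$, $w\in\mathbb C^{n-1}$. By the Picard--Lefschetz formula \cite{AGV}, with a suitable overall sign of $m$,
\be
S=S^0(\mu,w)+m\lambda,\qquad\Pi=\Pi^0(\mu,w)+m'\lambda,\qquad
\lambda=\frac{\mu\zeta}{2\pi i},\quad\zeta=\log\mu .
\label{PL}
\ee
Here $S^0$ and $\Pi^0$ are holomorphic and $m'$ is a constant vector. The vector $S^0(0,w)$ is the limit of $S$ as $\mu\to0$ at fixed $\arg\mu$. It is the period vector $p$ of the nodal curve. So (\ref{limit}) says that $\lambda\to0$ as $t\to t_0$ inside the disc.

The cycle $\sum_iA_i$ is the loop around infinity, so $[m]=0$. Expanding $\delta$ in $A$- and $B$-cycles gives
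\be
\mu=l\cdot S\pm\frac{1}{2\pi i}\,m\cdot\Pi
\label{mu}
\ee
with a constant real vector $l$. The sign will be fixed below.

The vectors $\p_wS^0(0,w_*)$ and $m$ form a basis of $\mathbb C^n$. Indeed, let a tangent vector $\delta f$ to $\D$ change $S^0$ by a multiple of $m$. As $\delta f(x_0)=0$, the differential $\delta f\,dx/y_*$ is regular at the finite points of the normalized curve, which has genus $n-2$. The cycles $\sum_ia_iA_i$ with $a\cdot m=0$ can be moved off $\delta$ and survive on that curve. Our differential has zero periods on them. They include the loop around infinity, so the differential is holomorphic. Since $m\neq0$, the class $\delta$ is not in the span of the $A_i$, and these cycles span an isotropic subspace of dimension $n-2$. Hence $\delta f=0$, as required.

It follows that (\ref{nu}) has a unique solution $\nu$, and (ii) means that $\nu\cdot\sigma\neq0$. Treat $\lambda$ and $\mu$ for a moment as independent, and solve the first equation in (\ref{PL}) for $w$ and $\lambda$. This gives functions holomorphic near $(S_*,0)$:
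\be
\lambda=L(S,\mu),\qquad\Pi=\Phi(S,\mu),\qquad L(S_*,0)=0,\quad\p_iL(S_*,0)=\nu_i .
\ee
The actual dependence of $\mu$ on $S$ is determined by $\mu\log\mu=2\pi iL(S,\mu)$, so that
\be
\p_j\mu=\frac{2\pi i\,\p_jL}{\zeta+1-2\pi i\,\p_\mu L}.
\label{dmu}
\ee

\subsection{The coefficient of the singularity}

Put $b=\p_\mu\Phi(S_*,0)$. Let $\mu\to0$ with $w=w_*$ and $\arg\mu$ fixed. Then
\be
\p_j\Pi_i=\text{const}+\frac{2\pi i\,b_i\nu_j}{\zeta}+O(\zeta^{-2}).
\label{tau}
\ee
The difference $\p_j\Pi_i-\p_i\Pi_j$ is constant, so $b$ is proportional to $\nu$. Apply $\p_m$ to (\ref{mu}) and use (\ref{dmu}) with $\nu\cdot m=1$:
\be
\sum_{i,j}m_im_j\p_j\Pi_i=\pm2\pi i\Big(\frac{2\pi i}{\zeta}-l\cdot m\Big)+O(\zeta^{-2}).
\ee
The real part of the l.h.s. is $-m^TGm<0$, while $\re\zeta\to-\infty$. This selects the lower sign. Comparison with (\ref{tau}) then gives
\be
b=-2\pi i\,\nu .
\label{b}
\ee

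\subsection{Continuation along the line}

Since $\nu\cdot\sigma\neq0$, the equation $\lambda=L(t\sigma,\mu)$ can be solved for $t$. The result is holomorphic in $(\lambda,\mu)$:
\be
t-t_0=\frac{\lambda}{\nu\cdot\sigma}+O(|\mu|+|\lambda|^2)
=\frac{\zeta e^\zeta}{2\pi i\,\nu\cdot\sigma}\Big(1+O\big(|\zeta|^{-1}+|\lambda|\big)\Big).
\ee
As $t\to t_0$ in the disc, $\re\zeta\to-\infty$ and $\lambda\to0$. Taking logarithms, we get
\be
\log(1-t/t_0)=\zeta+\log(-\zeta)+\text{const}+O\big(|\zeta|^{-1}+|\lambda|\big).
\label{inv}
\ee
Both $\log(1-t/t_0)$ and $\log(-\zeta)$ have bounded imaginary parts, so $\im\zeta$ is bounded.

Take any $M>0$. On the half-strip $|\im\zeta|<M$, $\re\zeta<-M'$, with $M'$ large, the r.h.s. of (\ref{inv}) is holomorphic and has derivative $1+O(1/\zeta)$. It is therefore injective there. By Rouch\'e's theorem, its image contains the far part of a half-strip which is narrower by an amount independent of $M$. Choosing $M$ large, we continue $\zeta(t)$ to all $t\neq t_0$ near $t_0$ with $|\arg(1-t/t_0)|<\pi$. With $\ell=\log(1-t/t_0)$ we have in this region
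\be
\zeta=\ell+O(\log|\ell|),\qquad\dot\zeta=\frac{1+O(1/\zeta)}{t-t_0}.
\ee
In particular $\mu\neq0$ there. So the points of the compact set $T$ are isolated, and $T$ is finite.

By (\ref{dmu}), $\dot\mu$ is bounded, and
\be
\ddot\mu=-\frac{2\pi i\,\nu\cdot\sigma}{(t-t_0)\,\zeta^2}\big(1+O(1/\zeta)\big).
\ee
Up to a linear function of $t$, the derivative $\frac d{dt}F(t\sigma)$ equals $\sigma\cdot\Phi(t\sigma,\mu)$. Differentiating twice and using (\ref{b}), we obtain
\be
\frac{d^3}{dt^3}F(t\sigma)=\frac{4\pi^2(\nu\cdot\sigma)^2}{(t_0-t)\,\ell^2}
\left[1+O\Big(\frac{\log|\ell|}{|\ell|}\Big)\right].
\label{third}
\ee

\subsection{Taylor coefficients}

The l.h.s. of (\ref{third}) is $\sum_i\sigma_i^2/t+\sum_kk(k-1)(k-2)F_k(\sigma)t^{k-3}$. By (A) and s.4.3, the series continues to a larger disc from which finitely many narrow outward sectors, with vertices at the points of $T$, are removed. In this situation the transfer theorem of \cite{FO} (see also Ch.VI of \cite{FS}) applies. Each term $(1-t/t_0)^{-1}\ell^{-2}$ contributes $t_0^{-k}\log^{-2}k\,(1+O(1/\log k))$ to the coefficient of $t^k$. The error in (\ref{third}) contributes $O(R^{-k}\log\log k/\log^3k)$. This gives eq.(\ref{B}).

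The sum over $T$ in (\ref{B}) may oscillate, but it cannot cancel systematically. After multiplication by $R^k$, its squared modulus has the mean value $\sum_T|2\pi\,\nu\cdot S_*|^4>0$ over $k$. So $R$ is the radius of convergence.

A linear recurrence for $F_k(\sigma)$ with polynomial coefficients would give a linear differential equation with polynomial coefficients for the function (\ref{third}). In a narrow sector at a singular point, a solution of such an equation is a finite combination of asymptotic series made of exponentials, powers, and {\it non-negative integer} powers of the logarithm. This rules out the leading term $(t_0-t)^{-1}\ell^{-2}$; see the structure theorem in \cite{FGS}, used in the same way in \cite{BMC}. Statement (B) is proved.

\section{The case of $n=2$}

By a shift and a rescaling we may put $\alpha_1=-\alpha_2=1/2$. In general $F_k(S)=\alpha_{12}^6F_k(S/\alpha_{12}^3)|_{\alpha_{12}=1}$.

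\subsection{Signs of the coefficients}

Put $a=\frac12-x$ and $b=\frac12+x$, so that $P=-ab$. The function $\Omega=(y-P)/2$ satisfies
\be
\Omega=\frac{\tilde S_1}{a}-\frac{\tilde S_2}{b}+\frac{\Omega^2}{ab}.
\label{loop}
\ee
Each order $\Omega^{(k)}$ of its expansion in $S$ is a combination of positive powers of $1/a$ and $1/b$. By the definition of $S_i$, simple poles occur only in $\Omega^{(1)}=S_1/a-S_2/b$. For $k\geq2$, decompose
\be
\frac1{ab}\sum_{j=1}^{k-1}\Omega^{(j)}\Omega^{(k-j)}
\label{rec}
\ee
into partial fractions. Then $\Omega^{(k)}$ is the sum of the terms with higher poles, and $-\tilde S_1^{(k)}$ is the coefficient of $1/a$. The decomposition uses only the rule $\frac1{ab}=\frac1a+\frac1b$, which has positive coefficients. By induction, $\Omega^{(k)}$ and $-\tilde S_1^{(k)}$ have non-negative coefficients in $S_1$, $-S_2$, $1/a$, $1/b$.

Since $\tilde S_1+\tilde S_2=S_1+S_2$ and $W(\alpha_1)-W(\alpha_2)=-1/6$, eq.(\ref{hom}) becomes
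\be
F_k=-\frac{\tilde S_1^{(k)}}{6(k-2)} .
\label{pos}
\ee
So $F_k$ has non-negative coefficients in $S_1$ and $-S_2$, a pattern visible in the low orders of \cite{CIV}. From now on $\sigma_1>0>\sigma_2$.

\subsection{Collision of the real cuts}

For small $t>0$ the roots of $Q$ are real and distinct, $\beta_4<\beta_3<\beta_2<\beta_1$, and
\be
t\sigma_1=\frac1{2\pi}\int_{\beta_2}^{\beta_1}\sqrt{4f-P^2}\,dx,\qquad
-t\sigma_2=\frac1{2\pi}\int_{\beta_4}^{\beta_3}\sqrt{4f-P^2}\,dx .
\label{real}
\ee
Continue $f(t)$ along the real axis over the maximal interval $(0,t_c)$ on which this remains so. Since $\sum\beta_j^2=1$, both $f$ and the integrals stay bounded, and $t_c<\infty$. At any limit point of $f(t)$ as $t\to t_c$, two roots must coincide, or else we could continue further. Neither cut can shrink, by (\ref{real}). Hence $\beta_2=\beta_3=c$. From $y=x^2-\frac14+O(1/x)$ we find
\be
y_*=(x-c)\sqrt{(x+c)^2-h^2},\qquad h=(2+\cos^2\theta)^{-1/2},\quad2c=h\cos\theta,
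\ee
with $0<\theta<\pi$. The substitution $x=-c+h\cos\varphi$ gives
\be
t_c\sigma_1=\frac{h^3}{2\pi}\int_0^\theta(\cos\varphi-\cos\theta)\sin^2\varphi\,d\varphi=s(\theta),\qquad
-t_c\sigma_2=s(\pi-\theta).
\ee
Direct differentiation of (\ref{s}) yields
\be
s'(\theta)=\frac{\theta\sin^3\theta}{2\pi(2+\cos^2\theta)^{5/2}} .
\label{ds}
\ee
So $s(\theta)/s(\pi-\theta)$ increases from $0$ to $\infty$. The direction $\sigma$ determines $\theta$ uniquely, and $f(t)$ has a limit at $t_c$.

The derivative of (\ref{real}) shows that $\dot f$ is positive somewhere on each cut. Being linear in $x$, it is positive on the closed gap between the cuts. Thus $Q$ decreases there, and the gap shrinks monotonically to the point $c$. In particular, $Q(c)>0$ for $0\leq t<t_c$.

\subsection{There is no other degeneration}

By Pringsheim's theorem, a series with non-negative coefficients which continues analytically along $[0,t_c)$ converges for $|t|<t_c$. If it is bounded on that interval, it converges absolutely for $|t|\leq t_c$. This applies to $t\sigma_1-\tilde S_1$, so $f(t)$ is holomorphic for $|t|<t_c$ and continuous up to the boundary.

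It also applies to $2\Omega(c)=a_cb_c-\sqrt{Q(c)}$, where $a_c,b_c>0$ are the values of $a,b$ at $x=c$. At $t=t_c$ this series sums to $a_cb_c$. On the vertical line $\re x=c$ we have $|a|\geq a_c$ and $|b|\geq b_c$. Hence for $|t|\leq t_c$ the series for $\Omega(x)$ converges absolutely on this line, and
\be
|2\Omega(x)|\leq a_cb_c\leq|ab| .
\ee
The equality $2\Omega=ab$ requires $x=c$. It then requires $t=t_c$, because the term linear in $t$ has a positive coefficient.

Since $Q=(ab-2\Omega)^2$, no root meets the line for $|t|\leq t_c$, $t\neq t_c$. Two roots stay on each side of it, and the $A_i$ encircle these pairs. If the roots in a pair coincided, the corresponding period $t\sigma_i$ would vanish. We conclude that $R=t_c$ and $T=\{t_c\}$.

\subsection{The answer}

The vanishing cycle surrounds the gap, so $m=\pm(1,-1)$. The $A$-periods of the nodal curves are $(s(\theta),-s(\pi-\theta))$. By (\ref{ds}) the tangent to this curve is parallel to $(\theta,\pi-\theta)$. Hence $\nu=\pm(\pi-\theta,-\theta)/\pi$, and
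\be
\pm2\pi\,\nu\cdot S_*=2\big[(\pi-\theta)s(\theta)+\theta s(\pi-\theta)\big]=\frac{\sin\theta}{6\sqrt{2+\cos^2\theta}}\neq0 .
\ee
Conditions (i)--(iii) thus hold for every $\theta\in(0,\pi)$, and (\ref{B}) turns into (\ref{C2}).

By s.5.1, the sum of the moduli of all monomials is $\sum_kF_k(|S_1|,-|S_2|)$. Every ray in the open quadrant meets the curve $(s(\theta),s(\pi-\theta))$ exactly once. By (\ref{C2}) the sum is finite at the intersection point and infinite beyond it. This gives (\ref{C1}) and completes the proof of (C).

\section{Conclusion}

Eq.(\ref{B}) describes the expansion begun in \cite{IM} at all large orders, for any number of cuts. It also limits what a general formula can look like. In a generic direction, $F_k$ cannot be a product of Gamma-functions, or a finite hypergeometric sum of the kind that obeys a linear recurrence, as it is for one cut. Two restrictions should be kept in mind. For $n\geq3$ the points of $T$ are characterized by transcendental period equations, which we have not solved in closed form. Also, (\ref{B}) excludes a set of directions of measure zero, and the one-cut axes show that some exclusion is necessary.

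Open questions include:

-- the explicit domain of convergence for $n\geq3$ with real $\alpha_i$,

-- whether $T$ consists of a single point for almost every $\sigma$,

-- the exceptional directions which meet Argyres--Douglas points,

-- the analogue of (\ref{B}) for higher genus free energies.

\appendix
\renewcommand{\thesection}{Appendix \Alph{section}.}
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{The bilinear relation}

We derive (\ref{bil}) in order to fix the constants. Let $\xi,\xi'$ be real. The $A$-periods of $v_\xi$ are imaginary, so $H=\re\int v_\xi$ is single-valued on the first sheet. Normalize it by $H=[\xi]\log|x|+o(1)$ at infinity. From the definition of $\Pi_i$,
\be
H(\beta_i)=\frac12\re\,\p_\xi\Pi_i=-\frac12(G\xi)_i .
\ee
The differential $v_\xi$ has opposite signs on the two banks of a cut. So the two boundary values of $H$ on the $i$-th cut add up to $2H(\beta_i)$. By Stokes' theorem on the disc $|x|<\Lambda$ with the cuts removed,
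\be
\begin{split}
\int_{|x|<\Lambda}\frac{\p_\xi f\,\overline{\p_{\xi'}f}}{|Q|}\,d^2x
&=\frac i2\int v_\xi\wedge\bar v_{\xi'}=i\oint H\,\bar v_{\xi'}\\
&=2\pi[\xi][\xi']\log\Lambda-2\pi\sum_iH(\beta_i)\xi_i'+o(1).
\end{split}
\ee
The finite term equals $\pi\,\xi'^TG\xi$. Extension to complex vectors by sesquilinearity gives (\ref{bil}). The argument applies to any system of cuts obtained by isotopy.

\section{Examples for $n=2$}

These checks are not used in the proofs. We keep $\alpha_{12}=1$.

{\bf The cubic term.} Put $X=S_1$, $Y=-S_2$. From (\ref{rec}),
\be
\Omega^{(2)}=X^2\Big(\frac1{a^3}+\frac1{a^2}\Big)+2XY\Big(\frac1{a^2}+\frac1{b^2}\Big)+Y^2\Big(\frac1{b^3}+\frac1{b^2}\Big).
\ee
The coefficient of $1/a$ in $a^{-p-1}b^{-q-1}$ is $\binom{p+q}{p}$. Hence $-\tilde S_1^{(3)}=4X^3+30X^2Y+30XY^2+4Y^3$. By (\ref{pos}) this reproduces the cubic term of \cite{CIV,IM}.

{\bf One cut.} The end of the boundary curve is at $s(\pi)=1/(12\sqrt3)$, the critical point of the one-cut cubic model \cite{BIPZ}. The amplitude in (\ref{C2}) vanishes there, in agreement with the faster decay $k^{-7/2}$.

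{\bf The slice $S_1=-S_2=S$.} Here $f=f_0=\tilde S_1$ is a constant, and
\be
S=\sum_{j\geq0}\frac1{j+1}\binom{2j}{j}\binom{4j}{2j}f_0^{\,j+1},\qquad
\frac{dS}{df_0}\sim-\frac{\log(1-64f_0)}{\sqrt2\,\pi}\quad\text{as }f_0\to\frac1{64}.
\ee
The critical value is $S_c=s(\pi/2)=1/(12\sqrt2\,\pi)$, and $df_0/dS\sim-\sqrt2\,\pi/\log(1-S/S_c)$. The coefficient of $z^k$ in $1/\log(1-z)$ behaves as $1/(k\log^2k)$. Then (\ref{pos}) gives the amplitude $\sqrt2\,\pi S_c/6=1/72$, which is the value in (\ref{C2}) at $\theta=\pi/2$.

\end{document}
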